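\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\qc}{QC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
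\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bX}{\mathbf X}
\newcommand{\sM}{\mathsf M}
\newcommand{\PrL}{\mathcal Pr^{\mathrm L}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ot}{\otimes}
\newcommand{\oo}{\infty}

\begin{document}

\title[Centers of centers and $\cD$-modules]{Centers of centers and $\cD$-modules\\ in derived algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the center of the center of a category of sheaves. Let $X$ be a perfect stack over any derived commutative ring. We prove that the $\cE_{n+1}$-center of the $\cE_n$-center of $\qc(X)$ is the category of sheaves on the $(n-1)$st Postnikov truncation of the functor of points of $X$. For stacks of finite type in characteristic zero, we show that these truncations have the same sheaves as the corresponding truncations of the de Rham stack. Thus the M\"uger center of the Drinfeld center of a variety is its category of $\cD$-modules. For an orbifold one obtains $\cD$-modules on the coarse space, and for $n\geq 2$ one obtains $\cD$-modules on the stack itself. No smoothness is assumed. As an application, we determine exactly when the Drinfeld center of a perfect algebraic stack is nondegenerate, and when it is invertible.
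\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the structure of Drinfeld centers, and of higher centers, of categories of sheaves. Our aim is to calculate the center of such a center. For a complex fusion category the answer goes back to M\"uger \cite{Mu}: the braiding of the Drinfeld center is nondegenerate, so that its own center is the category of vector spaces. This theorem is the model for a general principle, that the center of a center is trivial (see for example \cite{KWZ}). In derived algebraic geometry the principle fails. We show that the center of a center is instead \emph{topological}: it is a category of $\cD$-modules.

We use the framework of Ben-Zvi, Francis and Nadler \cite{BFN}. Fix a derived commutative ring $k$. A derived stack $X$ over $k$ is \emph{perfect} if its diagonal is affine and its $\oo$-category $\qc(X)$ of quasi-coherent sheaves is the ind-completion of $\Perf(X)$. Quasi-compact schemes with affine diagonal are perfect, and in characteristic zero so are the quotients of quasi-projective schemes by linear actions of affine groups.

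\subsection{Double centers}
An $\cE_n$-algebra $A$ has a center $\cZ_n(A)$, the universal $\cE_{n+1}$-algebra acting on it. We apply this to $k$-linear presentable $\oo$-categories. Then $\cZ_1$ is the derived Drinfeld center of a monoidal category, and $\cZ_2$ is the derived M\"uger center of a braided category. For $X$ perfect, \cite[Corollary 5.12]{BFN} gives
$$
\cZ_n(\qc(X))\simeq \qc(X^{S^n}).
$$
In particular the Drinfeld center is the category of sheaves on the loop space $\cL X$. This formula cannot be applied a second time, because the $\cE_{n+1}$-structure of the center is a convolution and differs from the tensor product of sheaves.

Write $\tau_{\leq m}X$ for the functor on derived rings which sends $R$ to the $m$th Postnikov truncation of the space $X(R)$. Our main result is the following.

\begin{theorem}\label{main}
For every perfect stack $X$ and every $n\geq 1$, there is a canonical equivalence of $\cE_{n+2}$-monoidal $\oo$-categories
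$$
\cZ_{n+1}\big(\cZ_n(\qc(X))\big)\simeq \qc(\tau_{\leq n-1}X).
$$
\end{theorem}

The base $k$ is arbitrary, and may be the sphere spectrum. The proof shows more: the $(n+1)$-fold module category of $\cZ_n(\qc(X))$ is a category of sheaves of higher categories on a truncation (Theorem \ref{abstract}). This describes the center up to Morita equivalence.

\begin{remark}
The theorem is a relative of the results of Dwyer, Greenlees and Iyengar \cite{DGI} and Efimov \cite{Ef}, which identify double centralizers with completions. Its proof uses sheaves of categories in the sense of Gaitsgory \cite{Ga}, and their iterates as introduced by Stefanich \cite{St}.
\end{remark}

\subsection{$\cD$-modules}
On ordinary rings, a scheme is its own truncation $\tau_{\leq 0}$. On derived rings it is not. Recall that the de Rham stack is given by $X_{\dR}(R)=X(R_{\red})$, where $R_{\red}=(\pi_0R)_{\red}$. In characteristic zero, $\cD(X)=\qc(X_{\dR})$ is the $\oo$-category of $\cD$-modules on $X$ \cite{GR}.

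\begin{theorem}\label{dmod}
Let $X$ be an ordinary algebraic stack of finite type over a field $k$ of characteristic zero, and assume that $X$ is perfect.
\begin{enumerate}
\item For every $n\geq 2$, we have
$$\cZ_{n+1}\big(\cZ_n(\qc(X))\big)\simeq \cD(X).$$
\item The M\"uger center of the Drinfeld center is
$$\cZ_2(\qc(\cL X))\simeq \qc(\tau_{\leq 0}X_{\dR}).$$
This is $\cD(X)$ if $X$ is an algebraic space. It is $\cD(M)$ if $X$ has finite inertia and coarse space $M$, and it is $\Mod_k$ if $X=BG$.
\end{enumerate}
\end{theorem}

The displayed formula in (2) holds over any field. For a scheme in positive characteristic it produces crystals on the infinitesimal site.

Thus the $\cD$-modules on a variety, singular or not, are obtained from the monoidal category $\qc(X)$ by applying one universal construction twice. In particular the de Rham cohomology of $X$, with its $\mathbb Z$-grading, is the endomorphism algebra of the unit of the double center.

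\subsubsection{Example: classifying stacks}
Let $G$ be an affine algebraic group in characteristic zero. The Drinfeld center of $\qc(BG)$ is $\qc(G/G)$, whose center is trivial. The $\cE_2$-center of $\qc(BG)$ is the category $\qc(\mathcal Loc_G(S^2))$ which occurs in the derived Satake equivalence, and its center is $\cD(BG)$. So the topology of $G$ is invisible for $n=1$ and appears for $n=2$.

\begin{remark}
The closest earlier results concern ind-coherent relatives of these centers, which live on formal neighborhoods of the constant maps. Beraldo \cite{Be1} identifies the Drinfeld center of his categorified ring of differential operators with $\cD$-modules on the loop space, and in \cite{Be2} he studies its $\cE_n$-analogues. For smooth $X$ subject to a boundedness condition, Scheimbauer and Van Dyke \cite[Theorem B]{SV} identify the M\"uger center of the $\cE_2$-analogue with $\cD$-modules on $X^{S^2}$. Those categories are not the centers of $\qc(X)$, and the answers differ: for $X=BG$ their M\"uger center is $\cD(BG)$, while that of Theorem \ref{dmod}(2) is trivial.
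\end{remark}

\subsection{Modularity}
The last section of \cite{BFN} raises the issue of modularity for the braided category $\qc(\cL X)$. In the derived setting one can ask that it be \emph{nondegenerate}, meaning that its M\"uger center is $\Mod_k$. One can also ask that it be \emph{invertible} in the Morita category of $\cE_2$-algebras \cite{BJSS}. For general derived braided categories the first condition is strictly weaker \cite{SV}. Scheimbauer and Van Dyke prove that $\qc(\cL X)$ is Morita trivial when $X$ satisfies descent along its diagonal, and they expect that it is not invertible in general. We obtain a complete answer for algebraic stacks of finite type.

\begin{theorem}\label{modular}
Let $X$ be as in Theorem \ref{dmod}, with $k$ algebraically closed. The following are equivalent:
\begin{enumerate}
\item $\qc(\cL X)$ is nondegenerate;
\item $\qc(\cL X)$ is invertible;
\item $\qc(\cL X)$ is Morita trivial;
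\item $X_{\red}\simeq BG$ for an affine algebraic group $G$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our results have the following limits. We assume perfectness throughout, and we do not construct invariants of closed $3$-manifolds. In positive characteristic we identify $\qc(\tau_{\leq n-1}X)$ with crystals only for $n=1$.
\end{remark}

Section \ref{prelim} expresses centers through iterated module categories. Section \ref{sheaves} develops the sheaf theory that we need, and Section \ref{double} proves Theorem \ref{main}. Section \ref{derham} compares truncations with de Rham stacks. Section \ref{epilogue} treats modularity.

\section{Preliminaries}\label{prelim}

\subsection{Stacks and truncations}
A prestack is a functor from derived commutative $k$-algebras to spaces. The functor $\qc$ is defined on all prestacks and takes colimits to limits. Truncations of presheaves are formed pointwise. We call a map of presheaves \emph{$m$-connected} if all of its pointwise fibers are $m$-connected. For $m=-1$ this means that they are nonempty, and for $m=-2$ it is no condition. The diagonal of an $m$-connected map is $(m-1)$-connected, and the map $Y\to\tau_{\leq m}Y$ is $m$-connected.

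Let $\PrL_k$ be the symmetric monoidal $\oo$-category of $k$-linear presentable $\oo$-categories. We use the following results of \cite[3.24, 3.25, 4.7, 4.8]{BFN}.

\begin{theorem}[Ben-Zvi--Francis--Nadler]\label{bfn}
Finite limits of perfect stacks are perfect. On perfect stacks, $\qc$ takes finite limits to finite colimits of commutative algebras in $\PrL_k$. For any map $Y\to Y'$ of perfect stacks, $\qc(Y)$ is a dualizable $\qc(Y')$-module.
\end{theorem}

\subsection{Iterated module categories}
We deal with size by passing to larger universes. A symmetric monoidal $\oo$-category whose tensor product distributes over small colimits has an \emph{envelope}, consisting of the presheaves of large spaces which take small colimits to limits. The envelope is presentable in the next universe. The Yoneda embedding into it is fully faithful and symmetric monoidal, and preserves small limits and colimits \cite[5.3.6]{HTT}, \cite[4.8.1]{HA}.

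Let $\cV_0$ be the envelope of $\PrL_k$, and inductively let $\cV_{i+1}$ be the envelope of $\Mod_{\cV_i}(\PrL)$. We call an object of $\cV_{i+1}$ \emph{presentable} if it comes from $\Mod_{\cV_i}(\PrL)$. A \emph{pointed} object is an $\cE_0$-algebra, that is, an object with a map from the unit.

For an algebra $E$ in $\cV_i$, let $\sM E$ be the category $\RMod_E(\cV_i)$, pointed by $E$. For a pointed presentable object $\cM$ of $\cV_{i+1}$, let $\Omega\cM\in\Alg(\cV_i)$ be the endomorphism algebra of the point. By \cite[4.8.5.11, 4.8.5.16]{HA}, the functor $\sM$ is fully faithful and symmetric monoidal, and
$$
\Map(\sM E,\cM)\simeq\Map(E,\Omega\cM).
$$
By Dunn additivity \cite[5.1.2.2]{HA}, the same holds for
$$
\sM^j:\Alg_{\cE_{m+j}}(\cV_i)\longrightarrow\Alg_{\cE_m}(\cV_{i+j})
$$
and its partially defined right adjoint $\Omega^j$. Whenever we apply $\Omega^j$, explicit formulas will show that the intermediate objects are presentable.

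We call a pointed object a \emph{$j$-fold module category} if it lies in the essential image of $\sM^j$. If the pointed object underlying an algebra $H$ is a $j$-fold module category, then the counit $\sM^j\Omega^jH\to H$ is an equivalence of algebras.

We also use the linear form of the Barr--Beck theorem \cite[4.8.5.8]{HA}. Let $\cW$ be presentably symmetric monoidal, and let $U:\cM\to\cW$ be a conservative, colimit preserving, $\cW$-linear functor with a $\cW$-linear left adjoint $F$. Then $UF(1)$ is an algebra, and $U$ identifies $\cM$ with $\LMod_{UF(1)}(\cW)$.

\subsection{Centers}
The center of an $\cE_n$-algebra $A$ has two universal properties \cite[5.3.1]{HA}. For an $\cE_{n+1}$-algebra $C$, maps $C\to\cZ_n(A)$ classify actions of $C$ on $A$ in the $\oo$-category of $\cE_n$-algebras. For an $\cE_n$-algebra $C$, maps $C\to\cZ_n(A)$ classify $\cE_n$-maps $C\ot A\to A$ extending the identity of $A$. The underlying object is the $\cE_n$-Hochschild cohomology of $A$ \cite[5.3.1.30]{HA}, which is the definition used in \cite{BFN}.

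\begin{lemma}\label{formal}
Let $A$ be an $\cE_n$-algebra in $\cV_0$, and put $\bA=\sM^nA\in\cV_n$. The following hold whenever their right hand sides are defined.
\begin{enumerate}
\item The $\cE_{n+1}$-algebra $Z=\cZ_n(A)$ is $\Omega^n\End(\bA)$.
\item The $\cE_{n+1}$-algebra underlying $\cZ_{n+1}(Z)$ is $\Omega^n\End_{\sM^nZ}(\bA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be an $\cE_{n+1}$-algebra. Since $\sM^n$ is fully faithful and symmetric monoidal, actions of $C$ on $A$ are actions of the algebra $\sM^nC$ on the pointed object $\bA$. An action on a pointed object is the same as an action on the underlying object. So these are algebra maps $\sM^nC\to\End(\bA)$, which proves (1).

By (1), $\cE_{n+1}$-maps $C\ot Z\to Z$ extending the identity are algebra maps
$$\sM^nC\ot\sM^nZ\longrightarrow\End(\bA)$$
extending the given action of $\sM^nZ$. These are actions of $\sM^nC$ on $\bA$ as an object of $\LMod_{\sM^nZ}(\cV_n)$. They are classified by algebra maps $\sM^nC\to\End_{\sM^nZ}(\bA)$, which proves (2).
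\end{proof}

\section{Sheaves of higher categories}\label{sheaves}

In view of Lemma \ref{formal}, our task is to understand modules over $\sM^nZ$. In this section we set up the sheaf theory which describes them. For a commutative algebra $A$ and a finite space $K$, possibly empty, write $A\ot K$ for the tensor in commutative algebras.

\begin{definition}
A commutative algebra $A$ in $\PrL_k$ is \emph{admissible} if, for every map $K\to L$ of finite spaces, $A\ot L$ is a dualizable $A\ot K$-module.
\end{definition}

For $X$ perfect, Theorem \ref{bfn} shows that $\qc(X)$ is admissible and that $\qc(X)\ot K\simeq\qc(X^K)$. We fix an admissible $A$.

Let $\cP$ be the $\oo$-category of functors from finite spaces to spaces. We regard it as presheaves on the opposite of the $\oo$-category of finite spaces. Let $\bX\in\cP$ be the inclusion functor. The representable objects of $\cP$ are the $\bX^K$, and they are closed under finite limits. Define commutative algebras $Q_i(S)\in\cV_i$ for representable $S$ by
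$$
Q_0(\bX^K)=A\ot K,\qquad Q_{i+1}(S)=\Mod_{Q_i(S)}(\cV_i).
$$
Each $Q_i$ takes finite limits of representables to finite colimits. For a map $T\to S$ of representables, $Q_i(T)$ is dualizable over $Q_i(S)$. For $i=0$ these statements hold by assumption, and for $i\geq 1$ they are general properties of module categories \cite[4.8.4.6, 4.8.4.8]{HA}.

Extend $Q_i$ to $\cP$ by requiring it to take colimits to limits. For $i\geq 1$, the object $Q_i(Y)$ is a presentable $\cV_{i-1}$-linear category. Since $\Omega$ preserves limits,
\begin{equation}\label{loops}
\Omega Q_i(Y)\simeq Q_{i-1}(Y).
\end{equation}

\subsection{Base change and the projection formula}

\begin{lemma}\label{shriek}
Let $i\geq 1$, and let $f:Y\to Y'$ be any map in $\cP$. Then the pullback $f^*:Q_i(Y')\to Q_i(Y)$ has a left adjoint $f_!$. It is $Q_i(Y')$-linear and commutes with arbitrary base change.
\end{lemma}

\begin{proof}
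Suppose first that $Y$ and $Y'$ are representable. Then $f^*$ is extension of scalars along a map $R'\to R$ for which $R$ has an $R'$-linear dual $R^\vee$. Thus $f^*\simeq\Hom_{R'}(R^\vee,-)$, and $f_!=R^\vee\ot_R-$. This functor is linear, and commutes with base change among representables.

Next suppose only that $Y'$ is representable. Write $Y=\colim T_\alpha$ with $T_\alpha$ representable, and let $f_\alpha:T_\alpha\to Y'$ be the induced maps. We have
$$\Map(M,f^*N)\simeq\lim\Map(M|_{T_\alpha},f_\alpha^*N),$$
and hence
\begin{equation}\label{colim}
f_!M\simeq\colim f_{\alpha!}(M|_{T_\alpha}).
\end{equation}
Colimits in $\cP$ are universal. So this formula is again linear, and compatible with base change to representables.

In general, $f^*$ is the limit of the pullbacks along $Y\times_{Y'}S\to S$, for $S$ representable over $Y'$. By the previous case, their left adjoints commute with the transition functors. They therefore assemble to a left adjoint of $f^*$ \cite[4.7.4.18]{HA}. Linearity and base change can be checked over each $S$.
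\end{proof}

\subsection{Homology of pointed presheaves}
Let $S$ be representable, and let $p:Y\to S$ be a map with a section $s$. For $i\geq 0$, put
$$
L_i(Y/S)=p_!1\in Q_{i+1}(S)=\Mod_{Q_i(S)}(\cV_i).
$$
This is covariant in $Y$. We regard it as an object of $\cV_i$, pointed by the composite $1\to Q_i(S)=L_i(S/S)\to L_i(Y/S)$. Write $\Omega_SY=S\times_YS$ for the loop object of $Y$ over $S$, with its diagonal section.

\begin{prop}\label{homology}
Let $i\geq 1$.
\begin{enumerate}
\item The object $L_i(Y/S)$ is presentable, and there is an equivalence of pointed objects, natural in $Y$,
$$\Omega L_i(Y/S)\simeq L_{i-1}(\Omega_SY/S).$$
\item If $0\leq j\leq i$ and $s$ is $(j-2)$-connected, then $L_i(Y/S)$ is a $j$-fold module category.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\cW=Q_i(S)$, and let $\mathbb D=\Fun_{\cW}(-,\cW)$ denote colimit preserving linear functors to $\cW$. We first claim that
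\begin{equation}\label{dual}
L_i(Y/S)\simeq \mathbb D Q_i(Y),
\end{equation}
with the point corresponding to the functor $s^*$.

Write $Y=\colim T_\alpha$ with $T_\alpha$ representable. By \eqref{colim}, the left side is the colimit of the categories $\mathbb D Q_i(T_\alpha)$ along the functors $\mathbb D(f^*)$, where $f$ runs through the transition maps. In particular it is presentable. Recall that a colimit in $\PrL$ is the limit of the diagram of right adjoints \cite[5.5.3.4, 5.5.3.18]{HTT}. So by Lemma \ref{shriek}, $Q_i(Y)$ is the colimit of the $\cW$-modules $Q_i(T_\alpha)$ along the functors $f_!$. Hence $\mathbb D Q_i(Y)$ is the limit of the $\mathbb D Q_i(T_\alpha)$ along the $\mathbb D(f_!)$. The left adjoint of $\mathbb D(f_!)$ is $\mathbb D(f^*)$, and passing to left adjoints gives \eqref{dual}. The equivalence is natural in $Y$, and naturality for $s$ identifies the points.

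(1) Since $\mathbb D(s^*)$ is left adjoint to $\mathbb D(s_!)$, for $M\in\cW$ we have
$$
\Map(M\ot s^*,s^*)\simeq\Map(M,s^*s_!1).
$$
Thus the endomorphism object of the point is $E=s^*s_!1$. Base change identifies $E$ with $L_{i-1}(\Omega_SY/S)$, and it identifies the unit of $E$ with the map induced by the diagonal. Both identifications are natural in $Y$.

(2) We use induction on $j$. The case $j=0$ is vacuous, also for $i=0$. If $j\geq 1$, then every map from a representable to $Y$ lifts along $s$, so $s^*$ is conservative. The Barr--Beck theorem identifies $s^*$ with the forgetful functor $\LMod_E(\cW)\to\cW$. Taking duals \cite[4.8.4.8]{HA}, we obtain pointed equivalences
$$
L_i(Y/S)\simeq\RMod_E(\cW)\simeq\RMod_E(\cV_{i-1})=\sM E.
$$
The section of $\Omega_SY$ is the diagonal of $s$, so it is $(j-3)$-connected. By induction, $E$ is a $(j-1)$-fold module category. Therefore $\sM E$ is a $j$-fold module category.
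\end{proof}

\section{The double center theorem}\label{double}

We now prove the main theorem for any admissible $A$. We will describe sheaves on $\tau_{\leq n-1}\bX$ as modules over an algebra $H$. The map $\bX\to\tau_{\leq n-1}\bX$ is connected enough for $H$ to be an $n$-fold module category. Its target is truncated enough for $\Omega^nH$ to be the whole center.

\begin{theorem}\label{abstract}
Let $A$ be admissible and let $n\geq 1$. Put $Z=\cZ_n(A)$ and $B=\tau_{\leq n-1}\bX$. Then
$$
\LMod_{\sM^nZ}(\cV_n)\simeq Q_{n+1}(B),
$$
and there is an equivalence of $\cE_{n+2}$-algebras $Q_0(B)\simeq\cZ_{n+1}(Z)$.
\end{theorem}

\begin{proof}
Let $\pi:\bX\to B$ be the canonical map, and let $\bA=\sM^nA=Q_n(\bX)$. Put $\cW=\Mod_{Q_n(B)}(\cV_n)$, and consider the composite
$$
U:Q_{n+1}(B)\xrightarrow{\ \pi^*\ }Q_{n+1}(\bX)=\Mod_{\bA}(\cV_n)\longrightarrow\cW
$$
of $\pi^*$ with restriction of scalars. It is $\cW$-linear and preserves colimits. It is conservative since $\pi$ is $(-1)$-connected, and it has a linear left adjoint by Lemma \ref{shriek}. Hence
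\begin{equation}\label{monadic}
Q_{n+1}(B)\simeq\LMod_H(\cW)\simeq\LMod_H(\cV_n)
\end{equation}
for a $Q_n(B)$-algebra $H$. By base change, the underlying pointed object is
$$
H=\pi^*\pi_!1\simeq L_n(\bX\times_B\bX/\bX),
$$
where the section is the diagonal. Under \eqref{monadic}, the monoidal unit of $Q_{n+1}(B)$ becomes an $H$-module with underlying object $\bA$. So we have an algebra map $\rho:H\to\End(\bA)$, and by \eqref{loops} an equivalence of algebras
\begin{equation}\label{commutant}
\End_H(\bA)\simeq Q_n(B).
\end{equation}

The map $\pi$ is $(n-1)$-connected, so its diagonal is $(n-2)$-connected. By Proposition \ref{homology}(2), $H$ is an $n$-fold module category. Thus $H\simeq\sM^n\Omega^nH$.

We next show that $\Omega^n\rho$ is an equivalence. Let $b:B\to\pt$ be the projection, and put $q=b\pi$. Viewed as a functor to $\cV_n$, the composite $Ub^*$ is $\bA\ot-$. Since $\bA$ is dualizable, its monad is given by the algebra
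$$\End(\bA)\simeq\bA\ot\bA^\vee\simeq q^*q_!1.$$
The map from the monad of $U$ to that of $Ub^*$ describes the action of $H$ on $Ub^*(1)=\bA$, so it is $\rho$. On underlying objects it is the map $\pi^*\pi_!1\to\pi^*b^*b_!\pi_!1$ given by the unit of adjunction. By base change, $\rho$ is therefore the natural map
$$
L_n(\bX\times_B\bX/\bX)\longrightarrow L_n(\bX\times\bX/\bX).
$$
By Proposition \ref{homology}(1), $\Omega^n\rho$ is obtained by applying $L_0(-/\bX)$ to
$$
\Omega^n_{\bX}(\bX\times_B\bX)\longrightarrow\Omega^n_{\bX}(\bX\times\bX).
$$
The fibers of $\bX\times_B\bX\to\bX\times\bX$ are path spaces of $B$, so they are $(n-2)$-truncated. Hence the map on $n$-fold loop objects is an equivalence.

By Lemma \ref{formal}(1), we conclude that $\Omega^nH\simeq Z$, and that $\rho$ is the action map $\sM^nZ\to\End(\bA)$. The first assertion is now \eqref{monadic}. Lemma \ref{formal}(2), together with \eqref{commutant} and \eqref{loops}, gives equivalences of $\cE_{n+1}$-algebras
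\begin{equation}\label{answer}
\cZ_{n+1}(Z)\simeq\Omega^n\End_H(\bA)\simeq\Omega^nQ_n(B)\simeq Q_0(B).
\end{equation}

It remains to match the $\cE_{n+2}$-structures. Since $H$ is an algebra over the commutative algebra $Q_n(B)$, the object $Z=\Omega^nH$ is an $\cE_{n+1}$-algebra over $Q_0(B)$. This action is classified by an $\cE_{n+2}$-map $Q_0(B)\to\cZ_{n+1}(Z)$. In the terms of Lemma \ref{formal}(2), the underlying map comes from the action of $Q_n(B)$ by scalars on the $H$-module $\bA$. As \eqref{monadic} is $\cW$-linear, that action is \eqref{commutant}. So the map is the inverse of \eqref{answer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $A=\qc(X)$. The two centers just calculated in $\cV_0$ are $L_0(\bX^{S^n}/\bX)$ and $Q_0(B)$. Both lie in $\PrL_k$, so they are also the centers there.

Let $u$ be the colimit preserving functor from $\cP$ to prestacks with $u(\bX^K)=X^K$. Then $Q_0\simeq\qc\circ u$, since the two sides agree on representables and take colimits to limits. The functor $u$ preserves finite limits of representables, so it is left exact \cite[6.1.5.2]{HTT}. It therefore commutes with truncation \cite[5.5.6.28]{HTT}. Hence $u(B)\simeq\tau_{\leq n-1}X$, and Theorem \ref{abstract} applies.
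\end{proof}

\section{Truncations and de Rham stacks}\label{derham}

In this section $k$ is a field, and derived rings are simplicial commutative $k$-algebras. We fix an ordinary algebraic stack $X$ of finite type which is perfect.

\subsection{Descent along nilpotent thickenings}
Following Mathew \cite[Section 3]{Ma}, a map $R\to R'$ is \emph{descendable} if $R$ lies in the thick tensor ideal generated by $R'$. Equivalently, if $I$ is the fiber of the map, then $I^{\ot N}\to R$ is null for some $N$. Descendable maps are stable under composition and base change, and modules satisfy descent along them. They include \'etale covers. They also include the map $R\to R_{\red}$ when $\pi_0R$ is noetherian and $R$ has only finitely many nonzero homotopy groups.

Give affine derived schemes the topology generated by finite families for which $R\to\prod R_i$ is descendable. We call a map of prestacks a \emph{local equivalence}, or a \emph{local epimorphism}, if it becomes an equivalence, or an effective epimorphism, after sheafification. Both classes are stable under base change, and $\qc$ inverts local equivalences. The use of descent along closed embeddings to recover de Rham theory is familiar from \cite{Bh}.

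\begin{lemma}\label{lift}
For a map $Y\to Y'$ of ordinary algebraic stacks of finite type, the map
$$
Y\longrightarrow Y'\times_{Y'_{\dR}}Y_{\dR}
$$
is a local epimorphism.
\end{lemma}

\begin{proof}
Consider an $R$-point of $Y'$ together with a lift to $Y$ over $R_{\red}$. \'Etale covers of $R_{\red}$ lift to $R$. So after an \'etale cover we can pass to smooth charts, and assume that $Y'=\Spec C$ and $Y=\Spec C_0$, where $C_0$ is the ordinary quotient
$$C_0=C[t_1,\dots,t_d]/(f_1,\dots,f_r).$$
Lift the images of the $t_a$ from $R_{\red}$ to $R$. Then the $f_b$ are nilpotent in $\pi_0R$. For some $e\geq1$, the map $C[t]\to R$ therefore factors through the derived quotient $C_1$ of $C[t]$ by $f_1^e,\dots,f_r^e$.

The ring $C_1$ has finitely many nonzero homotopy groups, and $(C_1)_{\red}=(C_0)_{\red}$. So $R'=R\ot_{C_1}(C_0)_{\red}$ is a cover of $R$, with $R'_{\red}=R_{\red}$. The $C$-algebra map $C_0\to R'$ is the required lift.
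\end{proof}

\begin{prop}\label{pizero}
The map $\tau_{\leq 0}X\to\tau_{\leq 0}X_{\dR}$ is a local equivalence.
\end{prop}

\begin{proof}
Apply Lemma \ref{lift} to $X\to\pt$ and to $X\to X\times X$. The first application shows that $X\to X_{\dR}$ is a local epimorphism. The second shows that an isomorphism over $R_{\red}$ between two $R$-points of $X$ lifts over a cover of $R$. Thus our map of presheaves of sets is locally surjective and locally injective.
\end{proof}

\subsection{Infinitesimal loops}
From now on $k$ has characteristic zero. Let $x:S\to X$ be a point, with $S$ affine. For $\Spec R\to S$, let $\widehat G_x(R)$ be the fiber of
$$
\Omega_xX(R)\longrightarrow\Omega_xX(R_{\red}).
$$
The target is discrete, so $\widehat G_x(R)$ is a union of components of the source. The next lemma rests on the dilation of unipotent loops, an idea of Ben-Zvi and Nadler \cite{BN}.

\begin{lemma}\label{contract}
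There is a map $h:\mathbb A^1\times\widehat G_x\to\widehat G_x$ over $S$ such that $h(1,-)$ is the identity and $h(0,-)$ is constant at the trivial loop.
\end{lemma}

\begin{proof}
The stack $\Spec R\times_X\Spec R$ is affine. By Theorem \ref{bfn}, its category of sheaves is the pushout $\Mod_R\ot_{\qc(X)}\Mod_R$ of symmetric monoidal categories. Considering maps from this pushout to $\Mod_R$, we see that $\Omega_xX(R)$ is the space of automorphisms of the $k$-linear symmetric monoidal functor $x^*$. As $X$ is perfect, this is the space of exact $k$-linear symmetric monoidal lifts of $x^*:\Perf(X)\to\Perf(R)$ to $\Fun(S^1,\Perf(R))$.

The thick subcategory of $\Fun(S^1,\Perf(R))$ generated by the unit is the category $\Perf(C^*(S^1;R))$. We claim that the lift attached to a point of $\widehat G_x(R)$ takes values in it. Indeed, each of its values is an $R[t^{\pm1}]$-module $P$ which is perfect over $R$, and hence over $R[t^{\pm1}]$. The perfect module $P[(t-1)^{-1}]$ vanishes after base change to $R_{\red}$, so it is zero. Thus $P$ lies in the thick subcategory generated by $R[t^{\pm1}]/(t-1)$, as claimed.

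In characteristic zero, $C^*(S^1;k)$ is the split square-zero extension $k\oplus k[-1]$. So $\widehat G_x(R)$ is, naturally in $R$, the space of those lifts of $x^*$ to $\Perf(R\oplus R[-1])$ which are trivial over $R_{\red}$. A point of $\mathbb A^1(R)$ gives an endomorphism of the module $R[-1]$, and hence of the augmented $R$-algebra $R\oplus R[-1]$. Extension of scalars along it acts on lifts and fixes the trivial lift. By naturality in $R$, it preserves triviality over $R_{\red}$. This defines $h$. The point $1$ gives the identity, and the point $0$ gives an endomorphism which factors through $R$.
\end{proof}

\subsection{Higher truncations}
Call a map of prestacks a \emph{universal $\qc$-equivalence} if each of its base changes induces an equivalence on $\qc$. It suffices to test base changes to affines.

\begin{prop}\label{higher}
For $m\geq 1$, the map $\tau_{\leq m}X\to X_{\dR}$ is a universal $\qc$-equivalence.
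\end{prop}

\begin{proof}
The map exists because $X_{\dR}$ takes values in $1$-types. We use induction on $m$, for all $X$ at once. Put $J=\tau_{\leq m-1}\mathbb A^1$. Then $J\to\mathbb A^1_{\dR}$ is a universal $\qc$-equivalence, by Proposition \ref{pizero} if $m=1$ and by induction otherwise.

It follows that $\qc(T)\to\qc(T\times J)$ is fully faithful for every prestack $T$. Indeed, we may assume $T=\Spec R$. Then $\qc(T\times\mathbb A^1_{\dR})$ consists of modules over the Weyl algebra with coefficients in $R$. The assertion is the Poincar\'e lemma, that $d:k[t]\to k[t]\,dt$ is surjective with kernel $k$.

Let $S\to X_{\dR}$ be an affine point, and put $F=S\times_{X_{\dR}}\tau_{\leq m}X$. We must show that $\qc(S)\simeq\qc(F)$. By descent and Lemma \ref{lift}, we may assume that the point lifts to $x:S\to X$. This gives a section $S\to F$. It is a local epimorphism, by Lemma \ref{lift} for the diagonal of $X$. Its loop object is $\Gamma=\tau_{\leq m-1}\widehat G_x$, where we truncate as presheaves over $S$. Therefore
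$$
\qc(F)\simeq\Tot\qc(\Gamma^\bullet),
$$
with powers taken over $S$.

We claim that each pullback $\qc(S)\to\qc(\Gamma^j)$ is fully faithful. Fix $M,N\in\qc(S)$, and for $T$ over $S$ put $\Phi(T)=\Map(M|_T,N|_T)$. We have shown that $\Phi(T)\simeq\Phi(T\times J)$, so the sections $0,1:T\to T\times J$ induce the same map on $\Phi$. Truncation commutes with finite products, so Lemma \ref{contract} gives a map $J\times\Gamma^j\to\Gamma^j$. At $1$ it is the identity, and at $0$ it is the composite $\Gamma^j\to S\to\Gamma^j$. Hence $\Phi(S)\simeq\Phi(\Gamma^j)$, proving the claim.

So the map from the constant cosimplicial category $\qc(S)$ to $\qc(\Gamma^\bullet)$ is fully faithful in every degree, and an equivalence in degree zero. Such a map induces an equivalence on totalizations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dmod}]
Part (1) follows from Theorem \ref{main} and Proposition \ref{higher}. The displayed formula in (2) follows, over any field, from Theorem \ref{main} and Proposition \ref{pizero}. If $X$ is an algebraic space, then $X_{\dR}$ is already set-valued. If $X=BG$, then $\tau_{\leq0}X_{\dR}\to\pt$ is a local equivalence, since torsors are \'etale locally trivial.

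Suppose that $X$ has finite inertia, so that it is a Deligne--Mumford stack, and let $M$ be its coarse space \cite{KM}. Finite surjections of noetherian schemes are descendable \cite[Proposition 11.25]{BS}. So a finite surjection $Y\to Y'$ of stacks of finite type is a local epimorphism. The same is then true of $Y_{\dR}\to Y'_{\dR}$, because $Y'\to Y'_{\dR}$ is a local epimorphism.

There is a finite surjection $Y\to X$ from a scheme \cite[16.6]{LMB}, and the composite $Y\to M$ is finite and surjective. The diagonal from $X$ to the ordinary fiber product $X\times_MX$ is also finite and surjective. Hence $X_{\dR}\to M_{\dR}$ and its diagonal are local epimorphisms. It follows that $\tau_{\leq0}X_{\dR}\to M_{\dR}$ is a local equivalence.
\end{proof}

\section{Epilogue: Modularity}\label{epilogue}

In topological field theory, an invertible $\cE_2$-category defines an invertible four-dimensional theory, which plays the role of an anomaly for three-dimensional theories on its boundary. We close by deciding when the Drinfeld center $\qc(\cL X)$ is of this kind. We use two known results.

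\begin{enumerate}
\item[$\bullet$] An invertible $\cE_2$-algebra in $\PrL_k$ is nondegenerate \cite{BJSS}.
\item[$\bullet$] If a perfect stack $X$ in characteristic zero satisfies descent along its diagonal, then $\qc(\cL X)$ is Morita trivial, with trivialization $\qc(X)$ \cite[Theorem A(2)]{SV}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{modular}]
Clearly (3) implies (2), and (2) implies (1) by the first result above.

Assume (1). By Theorem \ref{main}, $\qc(\tau_{\leq0}X)\simeq\Mod_k$ as monoidal categories. In particular $X$ is nonempty. Suppose that $U\subset X$ is a nonempty proper open substack. Whether a point of $X(R)$ lies in $U(R)$ depends only on its component. So $U$ is pulled back from a quasi-compact open immersion $j:V\to\tau_{\leq0}X$, and $j_*$ commutes with base change. The sheaf $j_*\cO_V$ and the fiber of $\cO\to j_*\cO_V$ are both nonzero, as one sees on $X$, and their tensor product is zero. This cannot happen in $\Mod_k$.

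Hence $X$ has a single point. It has a $k$-point since $k$ is algebraically closed, and $X_{\red}$ is the residual gerbe $BG$ of that point. The group $G$ is affine because the diagonal is. This proves (4).

Assume (4), and put $H=G\times G$. The affine map $\pt\to BH$ is descendable. Indeed, the fiber of $k\to\cO(H)$ is $I=(\cO(H)/k)[-1]$, so $I^{\ot N}\to k$ is a class in
$$\operatorname{Ext}^N_H\big((\cO(H)/k)^{\ot N},k\big).$$
In characteristic zero this group vanishes for $N>\dim H$. The closed embedding $BH\to X\times X$ has nilpotent ideal, so it too is descendable. The composite $\pt\to X\times X$ is therefore descendable. It factors through the diagonal of $X$, so the diagonal is descendable. Thus descent holds along the diagonal and all of its base changes, and (3) follows from the second result above.
\end{proof}

\end{document}
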